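\documentclass{amsart}

\usepackage[a4paper,hmargin=2.95cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\la}{\lambda}
\newcommand{\h}{\mathcal{H}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\escpr}[1]{\langle#1\rangle}
\newcommand{\Sg}{\Sigma}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\cmula}{\mathcal{C}_{\lambda}(\Ga)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

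\numberwithin{equation}{section}

\begin{document}

\title[Contact variations and instability]
{Contact variations and the instability of surfaces with singular curves in sub-Riemannian $3$-space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the criterion of Hurtado and Rosales for the instability of embedded volume-preserving area-stationary surfaces with singular curves in a sub-Riemannian $3$-space form. The surface is deformed by contact diffeomorphisms. These preserve the singular set, so the area depends smoothly on the deformation parameter and its second derivative follows from the structure equations. One explicit test function, which moves a single singular curve, then yields the criterion under weaker hypotheses on curvature and length.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The boundary of a $C^2$ solution to the sub-Riemannian \emph{isoperimetric problem} is \emph{stable}: its area has nonnegative second derivative along every deformation that keeps the volume fixed. In the Heisenberg group $\mm(0)$, Ritor\'e and Rosales~\cite{rr} identified the $C^2$ solutions as Pansu balls from the first order condition alone. In the sub-Riemannian sphere $\mm(1)$ that condition is also satisfied by many tori~\cite{hr1}, and stability serves to rule them out.

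The analysis depends on the \emph{singular set}, where the tangent plane of the surface is horizontal. Rosales~\cite{rosales} treated surfaces without singular points. A complete volume-preserving area-stationary $C^2$ surface that contains a singular curve $\Ga$ is one of the surfaces $\cmula$, which are ruled by Carnot-Carath\'eodory geodesics (CC-geodesics) of curvature $\la$ orthogonal to $\Ga$; moreover, $\Ga$ is itself a CC-geodesic \cite{rr,hr1,hr2}. No deformation supported away from the singular set can destabilize $\cmula$, see \cite{hr3}. By moving the singular curves, Hurtado and Rosales~\cite[Thm.~5.1]{hr} proved that an embedded $C^2$ surface $\cmula$ in a space form of Webster curvature $\kappa$ is unstable provided $\la^2+\kappa\geq 1$ and, in case $\Ga$ is a circle, its length exceeds $\sqrt{2}\,\pi$. From this they obtained the classification of the $C^2$ isoperimetric regions in $\mm(1)$.

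The purpose of this note is to give a simpler proof of their theorem. The argument also gives a stronger statement, which is Theorem~\ref{th:main}:
\begin{quotation}
\emph{Let $\Ga$ have curvature $\mu$, and let $\la^2+\kappa>0$. An embedded $C^2$ surface $\cmula$ is unstable if $\Ga$ is not a circle, or if $\Ga$ is a circle whose length $\ell$ satisfies $(\la^2+\mu^2+\kappa)\,\ell^2>2\pi^2$.}
\end{quotation}

The proof in \cite{hr}, which is the only earlier one known to us, extends a method of Hurtado, Ritor\'e and Rosales~\cite{hrr} that was also used by Galli~\cite{galli}. A vertical deformation near the singular curves is glued to a normal deformation elsewhere. The area density of the first is not smooth in the parameter, and the second is handled with the general second variation formula of \cite{hr2}. Shrinking the gluing region leads, after a study of the shape operator near the singular set, to a stability inequality. This is tested on a function defined piecewise on two or three strips of the surface, according to the way in which the strips close up.

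We use instead a family of \emph{contact diffeomorphisms} of the ambient space. Such maps take singular points to singular points and rulings to horizontal curves, so the area density is smooth in the parameter and nothing has to be glued. The first variation has two terms: one measures how far the curvature of the rulings is from $\la$, and the other how far they are from meeting $\Ga$ orthogonally. Both defects vanish initially, so only their first derivatives enter the second variation. We test the resulting formula on a function that solves the Jacobi equation along each ruling and reduces on $\Ga$ to a given function $\phi$ of mean zero. All that remains is
\[
\int_\Ga\big\{(\phi')^2-2\,(\la^2+\mu^2+\kappa)\,\phi^2\big\},
\]
and the theorem follows. No result of \cite{hr} and no previous variation formula is needed.

Several ingredients have a history. Variations of the area by contact diffeomorphisms of Heisenberg groups were studied by Fogagnolo, Monti and Vittone~\cite{fmv} and by Golo~\cite{golo}, in connection with surfaces of low regularity. They also appear in the recent preprint of Chen, Kao and Lien~\cite{ckl} on Pansu's conjecture in $\mm(0)$. The description of the area by a $2$-form, and its variation by moving frames on the regular set, are due to Cheng, Hwang, Malchiodi and Yang~\cite{chmy}. From \cite{hr} we keep the idea of separating variables with a factor $\phi$ of mean zero, and we correct the volume as Barbosa and do Carmo do in \cite{bdc}. What we add is the use of contact variations across a singular curve, together with the choice of the test function.

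Section~\ref{sec:prelim} contains the definitions and the structure equations. In Section~\ref{sec:cmula} we put coordinates on the part of $\cmula$ that will be deformed. The second variation is computed in Section~\ref{sec:second}, and the criterion and its consequences are proved in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Space forms, area and stability}

We follow the conventions of \cite{hr}. A \emph{$3$-dimensional space form} is a complete Sasakian sub-Riemannian $3$-manifold $M$ whose Webster curvature is a constant $\kappa$. We write $\eta$ for its contact form, $\h=\ker\eta$ for the horizontal distribution, and $T$ for the Reeb field. The metric of $\h$ is extended to a Riemannian metric $\escpr{\cdot\,,\cdot}$ for which $T$ is a unit normal to $\h$, with Levi-Civita connection $D$ and curvature tensor $R$. The positive rotation of $\h$ by a right angle is $J$, and $JT:=0$. We need three standard facts, see \cite{blair}: $D_XT=JX$ for all $X$, $R(X,Y)T=0$ for horizontal $X$ and $Y$, and the sectional curvature of $\h$ is $4\kappa-3$.

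A \emph{CC-geodesic of curvature $\la$} is a horizontal curve $\ga$ of unit speed with $D_{\dot\ga}\dot\ga=-2\la\,J\dot\ga$. It is defined on all of $\rr$, and it is determined by $\la$ and its initial position and velocity.

Let $\Sg$ be a $C^2$ surface in $M$. As in the definition of stability in \cite{hr}, surfaces are oriented by a unit normal $N$. If $N_h$ is the horizontal part of $N$ and $da$ is the Riemannian area element, then the \emph{singular set} is $\Sg_0:=\{N_h=0\}$ and the \emph{area} is $\int_\Sg|N_h|\,da$. A \emph{variation} is a $C^2$ family of immersions $\varphi_r:\Sg\to M$ that agree with the inclusion for $r=0$ and outside a fixed compact set. We denote by $A(r)$ the area of the image of that compact set, and by $V(r)$ the signed volume swept out between times $0$ and $r$. Thus $V'(r)$ is the flux of $\ptl\varphi_r/\ptl r$ through $\varphi_r(\Sg)$. The variation is \emph{volume preserving} if $V$ is constant, and $\Sg$ is \emph{unstable} if $A''(0)<0$ for some such variation.

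\subsection{Structure equations and horizontal curves}

Let $G$ be a smooth map into $M$, and $Z$ a unit horizontal vector field along $G$. Define $1$-forms on the domain of $G$ by
\[
dG=\om_1\,Z+\om_2\,JZ+\om_3\,T,\qquad \psi:=\escpr{DZ,JZ}-\om_3.
\]
Since $D_XT=JX$, the connection forms $\om_{ij}:=\escpr{De_i,e_j}$ of the frame $(e_1,e_2,e_3)=(Z,JZ,T)$ are $\om_{12}=\psi+\om_3$, $\om_{13}=\om_2$ and $\om_{23}=-\om_1$. Cartan's equations $d\om_i=\sum_j\om_{ij}\wedge\om_j$ and $d\om_{12}=\om_{13}\wedge\om_{32}-(4\kappa-3)\,\om_1\wedge\om_2$ therefore read
\begin{equation}
\label{eq:structure}
d\om_1=\psi\wedge\om_2,\quad d\om_2=-\psi\wedge\om_1,\quad d\om_3=2\,\om_1\wedge\om_2,\quad d\psi=-4\kappa\,\om_1\wedge\om_2.
\end{equation}

The next lemma gives the first variation of the curvature of a horizontal curve. When the curvature does not vary, it reduces to the known equation for CC-Jacobi fields, compare \cite[Sect.~3]{rosales}. A variable used as a subscript indicates a partial derivative.

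\begin{lemma}
\label{lem:curves}
Let $G(t,s)$ be a smooth map with $G_s=m\,Z$, where $m>0$ and $Z$ is unit and horizontal. Write $G_t=x\,Z+y\,JZ+z\,T$, and define the curvature $k$ of the curves $G(t,\cdot)$ by $\psi(\ptl_s)=-2km$. If $G(t_0,\cdot)$ is a CC-geodesic, then at $t=t_0$ we have
\[
2y=z_s,\qquad 2\,\psi(\ptl_t)=z_{ss}-4kx,\qquad -4k_t=z_{sss}+4\,(k^2+\kappa)\,z_s.
\]
\end{lemma}

\begin{proof}
Put $\theta:=\psi(\ptl_t)$. Evaluating \eqref{eq:structure} on $(\ptl_s,\ptl_t)$ gives
\[
x_s-m_t=-2kmy,\quad y_s=m\,(\theta+2kx),\quad z_s=2my,\quad \theta_s+2\,(km)_t=-4\kappa my.
\]
At $t=t_0$ we have $m=1$ and $k$ is constant. The first two claims follow, and then
\[
-2k_t=\theta_s+2k\,m_t+4\kappa y=(y_{ss}-2kx_s)+2k\,(x_s+2ky)+4\kappa y=y_{ss}+4\,(k^2+\kappa)\,y.\qedhere
\]
\end{proof}

\section{The surfaces $\cmula$ around a singular curve}
\label{sec:cmula}

Fix a CC-geodesic $\Ga:\rr\to M$ of curvature $\mu$, and a number $\la$ with $\la^2+\kappa>0$. We set
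\[
b:=\sqrt{\la^2+\kappa},\qquad c(s):=\cos(bs)-\frac{\mu}{b}\,\sin(bs),\qquad \sg:=\operatorname{sign}(s).
\]
Let $I$ be the component of $\{c>0\}$ that contains $0$. It is an interval of length $\pi/b$.

Let $\ga^\pm_\eps$ be the CC-geodesic of curvature $\la$ that starts at $\Ga(\eps)$ with velocity $\mp J\dot\Ga(\eps)$. We describe the two sides of $\Ga$ at once by the map
\[
F(\eps,s):=\ga^{\pm}_\eps(|s|)\quad\text{for }\pm s\geq 0.
\]
This map is smooth on each closed half-plane $\{\pm s\geq 0\}$, where the curves $F(\eps,\cdot)$ are CC-geodesics of curvature $k=\pm\la$. Its first derivatives match at $s=0$, so $F$ is locally $C^{1,1}$. Take $Z:=F_s$. At $s=0$ we have $Z=-J\dot\Ga$, and hence
\begin{equation}
\label{eq:initial}
F_\eps=\dot\Ga=JZ,\qquad \psi(\ptl_\eps)=-\escpr{Z,D_{\dot\Ga}\dot\Ga}=-2\mu\qquad\text{at } s=0.
\end{equation}
By Lemma~\ref{lem:curves} with $t=\eps$, on both half-planes the function $v:=\escpr{F_\eps,T}$ solves $v_{sss}+4b^2v_s=0$, with $(v,v_s,v_{ss})=(0,2,-4\mu)$ at $s=0$. Any product of two linear combinations of $\cos(bs)$ and $\sin(bs)$ solves this equation. Since also $\escpr{F_\eps,JZ}=v_s/2$, we obtain
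\begin{equation}
\label{eq:v}
v=v(s)=\frac{2}{b}\,\sin(bs)\,c(s),\qquad F_s\times F_\eps=\frac{v'}{2}\,T-v\,JZ.
\end{equation}
In $I$ the function $v$ has the sign of $s$, and $v'(0)=2$. So $F$ is an immersion of $\rr\times I$, and its tangent plane is horizontal exactly when $s=0$. The next zeros of $v$ are the endpoints of $I$.

The surface $\cmula$ is defined in \cite[Sect.~3.2]{hr} as follows. The geodesics $\ga_\eps^\pm$ are followed until $v$ vanishes again. Their endpoints trace singular curves, from which the construction is repeated with alternating signs of $\la$. The only part of this definition that we need is the inclusion $F(\rr\times I)\subset\cmula$.

\emph{From now on we assume that $\Sg:=\cmula$ is an embedded oriented $C^2$ surface.} As in \cite[Sect.~3.2]{hr}, the uniqueness of CC-geodesics prevents the rulings from overlapping.

\begin{lemma}
\label{lem:chart}
Either $\Ga$ is injective, or it parameterizes a circle of some length $\ell$. Accordingly, $F$ induces a $C^1$ diffeomorphism from $\rr\times I$, or from $(\rr/\ell\mathbb{Z})\times I$, onto an open subset of $\Sg$.
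\end{lemma}

\begin{proof}
The map $F:\rr\times I\to\Sg$ is a local diffeomorphism with $F^{-1}(\Sg_0)=\rr\times\{0\}$. Hence $\Ga(\rr)$ is a connected $1$-dimensional submanifold, which $\Ga$ traverses with unit speed. This gives the first assertion.

It remains to see that a point $p=F(\eps,s)$ with $s\in I-\{0\}$ determines $\Ga(\eps)$ and $s$. By connectedness we may assume that $N\circ F$ is a positive multiple of $F_s\times F_\eps$. Then \eqref{eq:v} shows that $JN_h/|N_h|=\sg F_s$ at $p$. So the CC-geodesic of curvature $\la$ that starts at $p$ with velocity $JN_h/|N_h|$ is $t\mapsto\ga^\sg_\eps(|s|+t)$. Followed backwards, it first meets $\Sg_0$ at time $-|s|$, at the point $\Ga(\eps)$, where its velocity is $-\sg J\dot\Ga(\eps)$. Thus $p$ determines $|s|$, $\Ga(\eps)$ and $\sg$.
\end{proof}

If $\Ga$ is a circle of length $\ell$, put $\Lambda:=\rr/\ell\mathbb{Z}$. Otherwise put $\Lambda:=(0,\ell)$, where $\ell>0$ will be chosen later. In both cases we use $(\eps,s)\in\dom:=\Lambda\times I$ as coordinates on $\Sg$. An embedded surface is locally closed, so there is an open set $O\subset M$ with $O\cap\overline{\Sg}=F(\dom)$. We will need to approximate functions on $\dom$ by restrictions of smooth functions on $O$.

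\begin{lemma}
\label{lem:dense}
The functions $f\circ F$ with $f\in C^\infty_0(O)$ form a dense subspace of the Sobolev space $H^2_0(\dom)$.
\end{lemma}

\begin{proof}
These functions are $C^{1,1}$ with compact support in $\dom$, so they lie in $H^2_0(\dom)$. It suffices to approximate a given $u\in C^\infty_0(\dom)$. By a partition of unity we may assume that $F(\operatorname{supp}u)$ lies in a smooth coordinate box $B\times(-2,2)\subset O$, in which $\Sg$ is the graph of a function $B\to(-1,1)$. Let $P$ consist of the first two coordinates of $F$. Then $P$ is a diffeomorphism onto $B$ which is locally $C^{1,1}$ together with its inverse, so it preserves $H^2_{\mathrm{loc}}$ and its topology. Let $h_n$ be mollifications of $u\circ P^{-1}$, and let $\chi\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$. The functions $f_n:=h_n(x_1,x_2)\,\chi(x_3)$ satisfy $f_n\circ F\to u$ in $H^2(\dom)$.
\end{proof}

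\section{Second variation for contact isotopies moving a singular curve}
\label{sec:second}

A \emph{contact isotopy of $O$} will mean a $C^\infty$ family of diffeomorphisms $\Phi_r$ of $M$ that preserve $\h$, and that equal the identity for $r=0$ and outside a fixed compact subset of $O$. Its restriction to $\Sg$ is a variation. For $f\in C^\infty_0(O)$ we have the classical contact vector field
\begin{equation}
\label{eq:field}
U_f:=f\,T+\tfrac12\,J(\nabla f).
\end{equation}
As $d\eta(X,Y)=2\escpr{JX,Y}$, the Lie derivative of $\eta$ along $U_f$ is $df+2\escpr{JU_f,\cdot\,}=T(f)\,\eta$. So the flow $\Phi^f_r$ of $U_f$ is a contact isotopy of $O$.

For $u\in H^2_0(\dom)$ we write $w:=\frac12\,(u\,v'-u_s\,v)$ and define
\begin{align*}
\lin(u)&:=\int_\dom w\,d\eps\,ds=\int_\dom u\,v'\,d\eps\,ds,
\\
\Q(u)&:=\frac12\int_\dom\sg\,\big(4b^2\,u_s\,w-u_{ss}\,w_s\big)\,d\eps\,ds+\int_{\{s=0\}}\big(u_\eps^2+2\mu\,u\,u_s\big)\,d\eps.
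\end{align*}
Both are continuous on $H^2_0(\dom)$, since $u$ and its first derivatives have $L^2$ traces on $\{s=0\}$. Suppose in addition that $u$ is $C^1$ on $\overline{\dom}$ and smooth on each of its closed halves $\{\pm s\geq 0\}$. Then $w=u$ at $s=0$, and $w=0$ at the endpoints of $I$. Integrating by parts on each half gives
\begin{equation}
\label{eq:Q}
\Q(u)=\frac12\int_\dom\sg\,\big(u_{sss}+4b^2u_s\big)\,w\,d\eps\,ds+\int_{\{s=0\}}\Big(u_\eps^2+2\mu\,u\,u_s+u\,\frac{u_{ss}^++u_{ss}^-}{2}\Big)\,d\eps,
\end{equation}
where $u_{ss}^\pm$ are the one-sided values of $u_{ss}$.

\begin{proposition}
\label{prop:second}
Let $\Phi_r$ be a contact isotopy of $O$ with initial velocity $U_f$, and let $u:=f\circ F$. Then $A$ and $V$ are smooth functions of $r$, and
\[
V'(0)=\lin(u),\qquad (A+2\la V)'(0)=0,\qquad (A+2\la V)''(0)=\Q(u).
\]
\end{proposition}

\begin{proof}
The map $G(r,\eps,s):=\Phi_r(F(\eps,s))$ is $C^1$, and it is smooth on each half $\{\pm s\geq 0\}$. Since $\Phi_r$ preserves $\h$, we have $G_s=m\,Z$ with $m>0$ and $Z$ unit and horizontal. Consider the associated forms $\om_i$ and $\psi$, and define $k$ by $\psi(\ptl_s)=-2km$. The forms $\om_i$ are continuous across $s=0$, and $\om_2(\ptl_s)=\om_3(\ptl_s)=0$. We have
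\[
G_s\times G_\eps=m\,\big(\om_2(\ptl_\eps)\,T-\om_3(\ptl_\eps)\,JZ\big),
\]
so the area density is $m\,|\om_3(\ptl_\eps)|$. Now $\Phi_r^*\eta$ is a positive multiple of $\eta$. Hence $\om_3(\ptl_\eps)$ is a positive multiple of $v(s)$, and \emph{its sign is $\sg$ for every $r$}. Setting $\Om:=\om_3\wedge\om_1$, we get, up to an additive constant in $A$,
\[
A(r)=\int_\dom\sg\,\Om(\ptl_\eps,\ptl_s)\,d\eps\,ds,\qquad V'(r)=\int_\dom W\,d\eps\,ds,
\]
where $W:=\escpr{G_r,G_s\times G_\eps}=m\,(\om_3\wedge\om_2)(\ptl_r,\ptl_\eps)$. In particular $A$ and $V$ are smooth. At $r=0$ we have $\om_3(\ptl_r)=u$, and Lemma~\ref{lem:curves} with $t=r$ gives $\om_2(\ptl_r)=u_s/2$. Therefore $W=w$ at $r=0$, and $V'(0)=\lin(u)$.

By \eqref{eq:structure} we have $d\Om=\om_3\wedge\om_2\wedge\psi$. Evaluated on $(\ptl_r,\ptl_\eps,\ptl_s)$, this says that
\[
\ptl_r\big(\Om(\ptl_\eps,\ptl_s)\big)=-2k\,W+\ptl_\eps\big(\Om(\ptl_r,\ptl_s)\big)-\ptl_s\big(\Om(\ptl_r,\ptl_\eps)\big).
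\]
Multiply by $\sg$ and integrate over both halves of $\dom$. As $G_r$ has compact support, the only boundary terms are on $s=0$, where $\om_3(\ptl_\eps)=0$. The two halves contribute equally, and for every $r$ we obtain
\begin{equation}
\label{eq:first}
(A+2\la V)'(r)=2\int_\dom(\la-\sg k)\,W\,d\eps\,ds+2\int_{\{s=0\}}\om_1(\ptl_\eps)\,\om_3(\ptl_r)\,d\eps.
\end{equation}
At $r=0$ the factor $\la-\sg k$ vanishes, and so does $\om_1(\ptl_\eps)$ on $s=0$, by \eqref{eq:initial}. Hence $(A+2\la V)'(0)=0$, and
\begin{equation}
\label{eq:second}
(A+2\la V)''(0)=\int_\dom\sg\,(-2k_r)\,w\,d\eps\,ds+\int_{\{s=0\}}2\,\ptl_r\big(\om_1(\ptl_\eps)\big)\,u\,d\eps.
\end{equation}

By Lemma~\ref{lem:curves} we have $-2k_r=\frac12\,(u_{sss}+4b^2u_s)$ at $r=0$, so the first integrals in \eqref{eq:second} and \eqref{eq:Q} agree. For the second ones we work at $r=s=0$, from either side $\{\pm s\geq 0\}$. There \eqref{eq:field} and \eqref{eq:initial} give $\om_1(\ptl_r)=-\frac12\escpr{\nabla f,JZ}=-u_\eps/2$, and then Lemma~\ref{lem:curves} gives $2\,\psi(\ptl_r)=u_{ss}^\pm\pm2\la\,u_\eps$. Evaluating $d\om_1=\psi\wedge\om_2$ on $(\ptl_r,\ptl_\eps)$ and using \eqref{eq:initial} again, we find
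\begin{align*}
2\,\ptl_r\big(\om_1(\ptl_\eps)\big)&=2\,\ptl_\eps\big(\om_1(\ptl_r)\big)+2\,\psi(\ptl_r)\,\om_2(\ptl_\eps)-2\,\psi(\ptl_\eps)\,\om_2(\ptl_r)
\\
&=-u_{\eps\eps}+u_{ss}^\pm\pm2\la\,u_\eps+2\mu\,u_s.
\end{align*}
The left-hand side does not depend on the choice of sign, so we may average the two expressions, which removes $\pm2\la\,u_\eps$. After an integration by parts in $\eps$, the second integral in \eqref{eq:second} becomes the second integral in \eqref{eq:Q}.
\end{proof}

\section{The instability criterion and its consequences}
\label{sec:main}

\begin{theorem}
\label{th:main}
Let $M$ be a $3$-dimensional space form of Webster curvature $\kappa$, let $\Ga$ be a complete CC-geodesic of curvature $\mu$, and let $\la^2+\kappa>0$. Assume that $\cmula$ is an embedded oriented $C^2$ surface. If $\Ga$ is a circle, assume also that its length $\ell$ satisfies
\begin{equation}
\label{eq:length}
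(\la^2+\mu^2+\kappa)\,\ell^2>2\pi^2.
\end{equation}
Then some compactly supported contact isotopy induces a volume-preserving variation of $\cmula$ with $A'(0)=0$ and $A''(0)<0$. In particular, $\cmula$ is unstable.
\end{theorem}

Condition \eqref{eq:length} holds whenever $\la^2+\kappa\geq 1$ and $\ell>\sqrt2\,\pi$, so this contains \cite[Thm.~5.1]{hr}.

\begin{proof}
Take $\phi\in C^\infty_0(\Lambda)$ with $\int_\Lambda\phi\,d\eps=0$, and define
\[
u(\eps,s):=\phi(\eps)\,c(s)^2.
\]
The function $c^2$ has a double zero at each endpoint of $I$, so $u\in H^2_0(\dom)$. Since $\phi$ has mean zero, $\lin(u)=0$. Moreover $u_{sss}+4b^2u_s=0$, and at $s=0$ we have $u=\phi$, $u_s=-2\mu\,\phi$ and $u_{ss}=2\,(\mu^2-b^2)\,\phi$. Thus \eqref{eq:Q} reduces to
\[
\Q(u)=\int_\Lambda\big\{(\phi')^2-2\,(\la^2+\mu^2+\kappa)\,\phi^2\big\}\,d\eps.
\]
If $\Ga$ is a circle, we choose $\phi(\eps):=\sin(2\pi\eps/\ell)$, and then $\Q(u)<0$ is exactly \eqref{eq:length}. Otherwise we choose $\phi(\eps):=\phi_0(\eps/\ell)$ for a fixed nonzero $\phi_0\in C^\infty_0(0,1)$ of mean zero, and we take $\ell$ so large that $\Q(u)<0$.

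It remains to pass from $u$ to a variation. The functional $\lin$ is nonzero because $v'(0)=2$. By Lemma~\ref{lem:dense} there are $h,f_n\in C^\infty_0(O)$ with $\lin(h\circ F)=1$ and $f_n\circ F\to u$ in $H^2_0(\dom)$. By continuity of $\lin$ and $\Q$, for large $n$ the function $f:=f_n-\lin(f_n\circ F)\,h$ satisfies
\[
\lin(f\circ F)=0,\qquad \Q(f\circ F)<0.
\]
Put $\Psi_{r,t}:=\Phi^f_r\circ\Phi^h_t$, and let $a_1(r,t)$ and $a_2(r,t)$ be the fluxes of $\ptl\Psi/\ptl r$ and $\ptl\Psi/\ptl t$ through $\Psi_{r,t}(\Sg)$. These are smooth functions, with $a_1(0,0)=0$ and $a_2(0,0)=1$ by Proposition~\ref{prop:second}. For small $r$, let $t(r)$ solve $t'=-a_1(r,t)/a_2(r,t)$ with $t(0)=0$. Then $t'(0)=0$, so the contact isotopy $\Phi_r:=\Psi_{r,t(r)}$ has initial velocity $U_f$. The induced variation is volume preserving, since $V'=a_1+a_2\,t'=0$. Proposition~\ref{prop:second} now gives $A'(0)=0$ and $A''(0)=\Q(f\circ F)<0$.
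\end{proof}

We close by checking the hypotheses in the Heisenberg group $\mm(0)$, the sphere $\mm(1)$ and the projective space $\mathbb{RP}^3=\mm(1)/\{\pm\mathrm{Id}\}$. Parts (i) and (ii) below were obtained in \cite{hr}. The case $\mu=0$, $|\la|>1$ of (iii) uses the improved bound \eqref{eq:length}.

\begin{corollary}
\label{cor:models}
An embedded oriented $C^2$ surface $\cmula$, where $\Ga$ has curvature $\mu$, is unstable in each of these cases:
\begin{itemize}
\item[(i)] $M=\mm(0)$ and $\la\neq 0$,
\item[(ii)] $M=\mm(1)$,
\item[(iii)] $M=\mathbb{RP}^3$, and $\mu\neq 0$ or $|\la|>1$.
\end{itemize}
\end{corollary}

\begin{proof}
The CC-geodesics of $\mm(0)$ are lines and helices \cite[Sect.~3]{rr}. None of them is a circle, which gives (i).

In $\mm(1)\subset\mathbb{C}^2$ we have $T_p=ip$, and the geodesic equation is $\ddot\Ga+2\mu i\,\dot\Ga+\Ga=0$. Hence
\[
\Ga(\eps)=e^{i\alpha_+\eps}\,p_++e^{-i\alpha_-\eps}\,p_-,\qquad \alpha_\pm:=\sqrt{1+\mu^2}\mp\mu,
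\]
where $p_\pm\neq 0$ because $\Ga$ is not tangent to $T$. If the projection of $\Ga$ to $\mathbb{RP}^3$ has period $\ell$, then $\alpha_\pm\ell=\pi n_\pm$ for positive integers $n_\pm$ of equal parity. Both are even if $\Ga$ itself has period $\ell$. As $\alpha_+\alpha_-=1$, we get $\ell^2=\pi^2n_+n_-$. So \eqref{eq:length} holds unless $n_+=n_-=1$. That case occurs only in $\mathbb{RP}^3$, with $\mu=0$ and $\ell=\pi$, and there \eqref{eq:length} means $|\la|>1$.
\end{proof}

The classification in \cite[Cor.~5.4]{hr} now follows from two earlier results, as it does there. A complete, connected, oriented and stable $C^2$ surface in $\mm(1)$ has singular points \cite[Cor.~6.9]{rosales}. Being volume-preserving area-stationary, it is therefore a Pansu sphere or a surface $\cmula$ \cite[Thms.~5.3 and 5.9]{hr1}. If it is embedded, then Corollary~\ref{cor:models} (ii) leaves only the Pansu spheres.

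\end{document}
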